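# RANK RECOVERY AND EFFICIENT INFERENCE FOR COPULA-BASED MARKOV MODELS NEAR A UNIT ROOT

Claude

*Autonomous unpublished manuscript*

This paper studies highly persistent time series that are observed through an unknown increasing transformation. Examples are Markov models with unknown marginals and Clayton, Gumbel, Gaussian or Student's $t$ copulas close to perfect dependence, and transformed nearly integrated linear processes. We first show that the ranks of the observations determine the latent path and its increments, up to location and scale. The reconstruction is explicit and has no tuning parameter. It gives unit root tests that are invariant to monotone transformations and keep the limit laws and local power of the classical tests. Under a shape condition on the step density, we then derive the limit experiment of the ranks and show that no procedure based on the full data improves on it uniformly over transformations. The unknown transformation removes exactly the scale component of the score. In particular, the unit root power envelope is unchanged when the errors are symmetric.

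**1. Introduction.** A copula-based Markov model combines a parametric copula for consecutive observations with an unrestricted marginal distribution $G$. Equivalently, one observes $Y_t=H(X_t)$, where $X$ is a parametric Markov chain and $H$ is an unknown increasing function. Chen and Fan (2006) estimate such models in two steps, starting from the empirical distribution function. Chen, Wu and Yi (2009) prove geometric ergodicity for the main tail dependent copulas and efficiency of a sieve maximum likelihood estimator (MLE). Both theories hold the copula fixed as the sample size $n$ grows. Yet much of the appeal of these models lies in paths that resemble unit root processes, and it is for such paths that the two-step estimator breaks down in simulations. What can be learned from so persistent a series when $H$ is unknown?

The same question is an old one in unit root econometrics. Granger and Hallman (1991) observed that the Dickey–Fuller test depends on the scale in which a series is recorded, and proposed applying it to the ranks of the levels. Related invariant procedures are studied by Breitung and Gouriéroux (1997), Breitung (2001), Fotopoulos and Ahn (2003) and Aparicio, Escribano and Sipols (2006). The optimality theory of Elliott, Rothenberg and Stock (1996), Rothenberg and Stock (1997) and Jansson (2008) assumes that the correct scale is known. So do the tests of Zhou, van den Akker and Werker (2019), which rank the increments. To our knowledge, it has not been determined how much power an unknown transformation costs.

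In this paper we answer both questions in the local-to-unity regime. Let $R_t\in\{0,\dots,n\}$ be the rank of $Y_t$ among $Y_0,\dots,Y_n$. Count the steps that cross each gap between neighboring order statistics, and add the reciprocals:

$$
N_k=\#\{t:\ R_{t-1}\wedge R_t<k\le R_{t-1}\vee R_t\},\qquad Z_t=\sum_{k=1}^{R_t}\frac1{N_k}.\tag{1.1}
$$

We call the $Z_t$ *crossing scores*. Our first result is that they reproduce the latent series $X_t$ up to an affine map. The errors may be serially correlated, their law need not be known, and $H$ need not be continuous.

Our second result identifies all the information that remains when $H$ is unknown. For Markov chains close to a random walk, the rank likelihood ratio converges to a Brownian functional in which the score has been projected orthogonally to the scale score, and the ranks are asymptotically sufficient. This yields attainable power envelopes for unit root tests and for the Gaussian, Student's $t$ and Gumbel copulas. It also shows that the copula parameter cannot be estimated consistently in this regime, although the path can.

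Several ingredients have precedents. The counts $N_k$ appear in Denoncourt's (2019) formula for ordinal pattern probabilities of a Laplace random walk. His calculation implies that for that walk the $k$th spacing is, given the ranks, exponential with mean proportional to $1/N_k$. The link between level crossings and local time is classical; Burridge and Guerre (1996) use it for unit root testing. We analyze the rank likelihood through a least favorable submodel, as do Bickel and Ritov (1997) and Hoff, Niu and Wellner (2014) for independent data. Our main tool there is a variance inequality obtained from Brascamp and Lieb (1976) in logarithmic spacings. Klartag (2013) derives related inequalities on the orthant, and Hoff and Basu (2026) apply Brascamp–Lieb to order-constrained normal vectors. Bu, Hadri and Kristensen (2020) study transformed diffusions with fixed dynamics.

Section 2 presents the model. Section 3 gives the recovery theorem, and Section 4 the limit experiment and efficiency. Section 5 derives power envelopes and information bounds, and Section 6 concludes. Proofs are in the Appendix.

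**2. Persistent copula-based Markov models.**

2.1. *The model.* We observe $Y_t=H(X_t)$, $t=0,\dots,n$, with $H$ strictly increasing. Both $H$ and the law of $X$ may depend on $n$. Write $\Delta X_t=X_t-X_{t-1}$.

ASSUMPTION M. $\Delta X_t=u_t+d_t$, where the following hold.

(1) $u_t=\sum_{j\ge0}\psi_j'\varepsilon_{t-j}$ with $\sum_j j|\psi_j|<\infty$. The vectors $\varepsilon_t$ are i.i.d. with mean zero and $E|\varepsilon_t|^p<\infty$ for some $p\in(2,4]$. The variable $e_t=(\sum_j\psi_j)'\varepsilon_t$ has a density. None of these depends on $n$.

(2) $X_t$ and $\varepsilon_t$ are adapted to a filtration $\mathcal F_t$, and $\varepsilon_{t+1}$ is independent of $\mathcal F_t$. The conditional density of $X_t$ given $\mathcal F_{t-1}$ is bounded by a constant, and $X_0=O_p(\sqrt n)$.

(3) $\sum_t|d_t|=O_p(\sqrt n)$, $\max_t|d_t|=O_p(n^{1/2-\eta})$ for some $\eta>0$, and
$$\max_t E(|d_t|\mid\mathcal F_{t-1})\,1\{|X_{t-1}|\ge n^{1/4}\}=O_p(n^{-1/2}).$$

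The indicator in (3) allows reflection at the origin, which the Clayton model requires.

2.2. *Examples.* In the copula examples $U_t=G(Y_t)$ is stationary and $0<c<\infty$.

EXAMPLE 2.1 (Nearly integrated processes and Gaussian copula). Let $X_t=(1-c/n)X_{t-1}+u_t$, with any real $c$, where $u_t$ satisfies M(1), $\psi_0'\varepsilon_t$ has a bounded density and $X_0=O_p(\sqrt n)$. The Gaussian copula with correlation $1-c/n$ is the stationary case with i.i.d. standard normal $u_t$.

EXAMPLE 2.2 (Clayton copula). Let $C(u,v)=(u^{-\alpha}+v^{-\alpha}-1)^{-1/\alpha}$ with $\sqrt n/\alpha\to c$. Put $X_t=-\log(U_t^{-\alpha}-1)$.

EXAMPLE 2.3 (Gumbel copula). Let $C(u,v)=\exp[-\{(-\log u)^\alpha+(-\log v)^\alpha\}^{1/\alpha}]$ with $\sqrt n/\alpha\to c$. Put $X_t=-\alpha\log(-\log U_t)$.

EXAMPLE 2.4 (Student's $t$ copula). Fix the degrees of freedom $\nu>1$. Let the correlation $\rho>0$ satisfy $\sqrt n\,\delta\to c$, where $\delta=(1-\rho^2)^{1/2}$. Put $X_t=\delta^{-1}\operatorname{arsinh}\{t_\nu^{-1}(U_t)/\sqrt\nu\}$.

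PROPOSITION 2.1. *Examples 2.1–2.4 satisfy Assumption M. In Examples 2.2 and 2.3 the $u_t$ are i.i.d. standard logistic. In Example 2.4 they are i.i.d. with density proportional to $(1+e^2)^{-(\nu+2)/2}$.*

**3. Crossing scores, consistency with rate.** Let $\mu=E|u_0|$.

THEOREM 3.1 (Recovery). *Under Assumption M there is $\kappa>0$, depending only on $p$ and $\eta$, such that*

$$
\max_{0\le t\le n}\big|\mu Z_t-(X_t-\min_sX_s)\big|=O_p(n^{1/2-\kappa}),\qquad
\frac1n\sum_{t=1}^n(\mu\Delta Z_t-\Delta X_t)^2=O_p(n^{-\kappa}).
$$

The path has range of order $\sqrt n$, so its relative error vanishes uniformly in time. The reason is that the number of steps crossing a level is about $\mu$ times the local density of observations there. Hence $\mu/N_k$ estimates the local spacing. The main difficulty is that the reciprocals give large weight to rarely visited levels.

Put $\hat\gamma_j(X)=n^{-1}\sum_{t>|j|}\Delta X_t\Delta X_{t-|j|}$ and $\hat\omega^2(X)=\sum_{|j|\le m_n}k_{nj}\hat\gamma_j(X)$. Here the weights are bounded and $m_n=o(n^{\kappa/2})$; any power of $\log n$ will do. Let
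$$\mathcal T(X)=\big(n^{-1/2}(X_{\lfloor n\cdot\rfloor}-X_0),\ \hat\gamma_0(X),\ \hat\omega^2(X)\big),$$
with the uniform norm on the first component.

COROLLARY 3.1. *Under Assumption M, $\mathcal T(\mu Z)-\mathcal T(X)=o_p(1)$. Suppose $\mathcal T(X)$ converges in law. Then a scale invariant function of $\mathcal T$ that is almost surely continuous at the limit has the same limit law whether it is computed from $Z$ or from $X$. This holds jointly for finitely many series, each with its own unknown transformation.*

The corollary covers the Dickey–Fuller and Phillips–Perron statistics, because $2\sum_t(X_{t-1}-X_0)\Delta X_t=(X_n-X_0)^2-n\hat\gamma_0$. It also covers the test that rejects for small values of

$$
P_n=\frac{\bar c^{\,2}n^{-2}\sum_t(Z_{t-1}-Z_0)^2+\bar c\,n^{-1}(Z_n-Z_0)^2}{\hat\omega^2(Z)},\qquad \bar c>0.\tag{3.1}
$$

Consider Example 2.1 with $X_0=0$ and $\hat\omega^2(X)$ consistent for the long-run variance. Then $P_n\Rightarrow\bar c^{\,2}\int_0^1J_c^2+\bar cJ_c(1)^2$, where $J_c$ is the standard Ornstein–Uhlenbeck process. This is the limit of the point optimal statistic of Elliott, Rothenberg and Stock (1996). A function of the ranks therefore attains their Gaussian power envelope at $c=\bar c$, for every $H$.

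**4. Limit experiment and efficiency of the ranks.** Let $P_0$ be the law of a random walk with i.i.d. scalar steps $\varepsilon_t$ of density $f=e^{-V}$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(f)$. The scale score is $\zeta(e)=eV'(e)-1$.

ASSUMPTION 4.1. The density $f$ is bounded and has mean zero and a finite moment of some order $p>2$. Moreover $V\in C^2(\mathbb R)$ and $\|\zeta\|<\infty$. For $e\ne0$, the derivative of $e\{V'(e)-V'(0)\}$ has the sign of $e$.

The last condition holds whenever $V''>0$, and it also holds for Student's $t$ densities.

4.1. *A variance inequality given the ranks.* Assumption 4.1 implies that
$$w(e)=|V'(e)-V'(0)|+\min\{0,|e|V''(e)\}>0\qquad(e\ne0).$$
Let $1_t(x)$ indicate that $X_{t-1}\wedge X_t\le x<X_{t-1}\vee X_t$. For $\phi\in C_c^1(\mathbb R)$ put
$$A(x)=\sum_t\phi'(\varepsilon_t)\operatorname{sgn}(\varepsilon_t)1_t(x),\qquad B(x)=\sum_tw(\varepsilon_t)1_t(x).$$

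PROPOSITION 4.1. *Under $P_0$ and Assumption 4.1, for every $n$, on the event $\{V'(0)(X_n-X_0)\ge0\}$,*

$$
\operatorname{Var}\Big(\sum_{t=1}^n\phi(\varepsilon_t)\,\Big|\,R\Big)\le E\Big(\int_{\min X}^{\max X}\frac{A(x)^2}{B(x)}\,dx\,\Big|\,R\Big).
$$

The summands of $A$ have integrated mean $E\,\varepsilon\phi'(\varepsilon)=\langle\phi,\zeta\rangle$. When this vanishes they cancel, and the ranks nearly determine $n^{-1/2}\sum_t\phi(\varepsilon_t)$.

4.2. *The limit experiment.* For each $\theta$ in an arbitrary index set, let $X$ be a Markov chain with law $P_\theta$. Let $p_{n,\theta}(\cdot\mid x)$ be the density of $\Delta X_t$ given $X_{t-1}=x$.

ASSUMPTION 4.2. (1) Under $P_\theta$, $X_0/\sqrt n\Rightarrow\pi_\theta$ and $\max_t|X_t|=O_p(\sqrt n)$. (2) There are functions $s_\theta(y,\cdot)\in L^2(f)$ such that, whenever $y_n\to y$,
$$\sqrt n\,\{p_{n,\theta}^{1/2}(\cdot\mid\sqrt n\,y_n)-f^{1/2}\}\to\tfrac12s_\theta(y,\cdot)f^{1/2}\quad\text{in }L^2(\mathbb R).$$

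Define the efficient score by

$$
s_\theta^*(y,\cdot)=s_\theta(y,\cdot)-\frac{\langle s_\theta(y,\cdot),\zeta\rangle}{\|\zeta\|^2}\,\zeta.\tag{4.1}
$$

Let $\mathbb W$ be Gaussian white noise on $[0,1]\times\mathbb R$ with intensity $dr\,f(e)\,de$, and let $W_r=\int_0^r\!\int e\,d\mathbb W$. Put

$$
\mathcal E_\theta(z)=\exp\Big\{\iint s^*_\theta(z+W_r,e)\,\mathbb W(dr,de)-\frac12\int_0^1\|s^*_\theta(z+W_r,\cdot)\|^2dr\Big\},\qquad
\Lambda_\theta=\int\mathcal E_\theta(z)\,\pi_\theta(dz).
$$

Let $\Lambda_{n,\theta}$ be the likelihood ratio of $P_\theta$ to $P_0$ based on the ranks $R=(R_0,\dots,R_n)$.

THEOREM 4.1 (Limit experiment). *Let Assumptions 4.1 and 4.2 hold. Under $P_0$, $\Lambda_{n,\theta}\Rightarrow\Lambda_\theta$, jointly for finitely many $\theta$ and jointly with $n^{-1/2}(X_{\lfloor n\cdot\rfloor}-X_0)\Rightarrow W$. Moreover $\Lambda_\theta>0$ and $E\Lambda_\theta=1$.*

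THEOREM 4.2 (Efficiency). *Let Assumptions 4.1 and 4.2 hold, and let $\delta_n$ be any decision rules based on $Y_0,\dots,Y_n$. There are randomized rules $\delta_n^R$ based on the ranks such that, for every $\theta$ and every bounded loss,*

$$
\operatorname{Risk}(\theta,\delta_n^R)\le\sup_H\operatorname{Risk}(\theta,H,\delta_n)+o(1).
$$

*The supremum is over increasing $C^1$ diffeomorphisms of $\mathbb R$.*

Consider testing $\theta_0$ against $\theta_1$ at a level in $(0,1)$ that must hold for all $H$. By the two theorems, the largest asymptotic power that can be guaranteed over $H$ is that of the Neyman–Pearson test based on $\Lambda_{\theta_1}/\Lambda_{\theta_0}$. The rank likelihood ratio test attains it.

**5. Power envelopes and information bounds.**

5.1. *Unit root tests.* Let $X_t=(1-c/n)X_{t-1}+\varepsilon_t$ with $X_0=0$. Suppose that Assumption 4.1 holds and $J=\|V'\|^2<\infty$. The location family of $f$ is then differentiable in quadratic mean, so Assumption 4.2 holds with $s_c(y,e)=-cyV'(e)$. Theorem 4.1 gives

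$$
\Lambda_c=\exp\Big\{-c\int_0^1W\,dW^*-\frac{c^2J^*}2\int_0^1W^2\Big\},\qquad
J^*=J-\frac{\{E\,\varepsilon V'(\varepsilon)^2\}^2}{\|\zeta\|^2}.\tag{5.1}
$$

Here $(W,W^*)$ is a Brownian motion with variances $\sigma^2=E\varepsilon^2$ and $J^*$ and covariance 1. The covariance follows from $E\,\varepsilon V'(\varepsilon)=1$ and $E\,\varepsilon\zeta(\varepsilon)=0$.

When $H$ is known, the limit is (5.1) with $J$ in place of $J^*$ [Jansson (2008)]. Thus an unknown transformation costs no information precisely when $E\,\varepsilon V'(\varepsilon)^2=0$, as is the case for every symmetric $f$. In general $\sigma^{-2}\le J^*\le J$. Skewness can remove almost all the gain over Gaussian tests. For centered standard extreme value errors, $J=1$, $J^*=\pi^2/(\pi^2+6)\approx0.622$ and $\sigma^{-2}\approx0.608$.

5.2. *Copula parameters.* Put $l(e)=\log(1+\exp(-e))$.

PROPOSITION 5.1. *The following models satisfy Assumptions 4.1 and 4.2 with $\theta=c$.*

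| Copula | Density $\pi_c(y)$, up to a constant | $s_c(y,e)$ |
|---|---|---|
| Gaussian | $\exp(-cy^2)$ | $-cye$ |
| Student's $t$ | $\cosh^{-\nu}(cy)$ | $-\tfrac12\nu c\tanh(cy)\,e$ |
| Gumbel | $\exp\{-cy-\exp(-cy)\}$ | $c\{\exp(-cy)-1\}\{1-l(e)\}$ |

The rank laws for different $c$ are therefore mutually contiguous. By Theorem 4.2, no estimator of $c$ is consistent uniformly over $G$.

In the first two rows the score is odd in $e$, so $s_c^*=s_c=\frac12(\log\pi_c)'(y)e$. With $h=\pi_c^{1/2}$, Itô's formula gives

$$
\Lambda_c=\int h(z)h(z+W_1)\exp\Big\{-\frac{\sigma^2}2\int_0^1\frac{h''}{h}(z+W_r)\,dr\Big\}dz.
$$

This is continuous in the path $W$. Substituting $\mu(Z_{\lfloor n\cdot\rfloor}-Z_0)/\sqrt n$ for $W$ thus reproduces the rank likelihood ratio up to $o_p(1)$, and gives explicit optimal tests. For the Gumbel copula, $\langle1-l,\zeta\rangle=-1/2$ and $\|\zeta\|^2=(\pi^2+3)/9$. The projection (4.1) retains the fraction $1-9/\{4(\pi^2+3)\}\approx0.825$ of $\|s_c\|^2$.

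For the Clayton copula there is an exact bound.

PROPOSITION 5.2. *In the Clayton model with $n$ transitions, the submodel $a\mapsto(a,G^{\alpha/a})$ through $(\alpha,G)$ has Fisher information*
$$\frac{n+(1+\alpha)^2}{\alpha^2(1+\alpha)^2}$$
*at $a=\alpha$. If $\liminf\alpha_n/\sqrt n>0$, then $(\alpha_n,G)$ and $(2\alpha_n,G^{1/2})$ cannot be distinguished consistently.*

REMARK 5.1. With 1000 observations and $\alpha=2,5,10,12$, the resulting Cramér–Rao bounds are $0.036$, $0.87$, $10.8$ and $20.8$. Table 1 of Chen, Wu and Yi (2009) reports sieve MLE variances of $0.019$, $0.093$, $0.351$ and $0.541$. That accuracy therefore cannot extend to neighboring marginals. At $\alpha=12$ it forces the mean of the estimator to move along the submodel with slope at most $0.17$, rather than 1.

**6. Conclusions.** Near a unit root, ranks recover a transformed series well enough to carry over the classical limit theory. In the Markov models of Section 4 they contain all the information that is available uniformly over transformations.

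We have not optimized $\kappa$. The efficiency results treat $f$ as given and use the shape condition in Assumption 4.1; the recovery theorem needs neither. For the Clayton chain, which reflects, we prove recovery and a lower bound but do not derive the limit experiment. The intermediate regime $\alpha\to\infty$, $\alpha=o(\sqrt n)$ is also left open.

## APPENDIX A: MATHEMATICAL PROOFS

We write $\lesssim$ for inequality up to a constant, and $\|\cdot\|_1,\|\cdot\|_2$ for Lebesgue norms. Let $S$ be the random walk with steps $e_t$ and $S_0=0$. Under Assumption M there are almost surely no ties.

Put $N(x)=\sum_t1_t(x)$. For an interval $I$, let $Z(I)$ be the sum of $1/N(X_s)$ over $X_s\in I$ with $X_s<\max X$. Then $Z_t=Z((-\infty,X_t))$.

LEMMA A.1. *Under M(2), with probability tending to one, $Z(I)\lesssim\log^2n$ for all intervals $I$ of length at most one.*

PROOF. Since conditional densities are bounded, there is $a>0$ with $P(|\Delta X_t|\le a\mid\mathcal F_{t-1})\le1/2$. So, with probability tending to one, no $r=\lceil3\log_2n\rceil$ consecutive observations lie in an interval of length $a$. It suffices to treat such intervals $I$.

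Let $x'\le x''$ be the extreme observations in $I$ at which $N\le j$. Consider a sojourn in $I$ that contains a point of $(x',x'']$. Unless it is the final sojourn, it crosses $x'$ if it exits downwards and $x''$ if it exits upwards. There are thus at most $2j+1$ such sojourns. Hence at most $(2j+1)r+1$ observations in $I$ have $N\le j$. Summation by parts gives $Z(I)\lesssim r\log n$. □

LEMMA A.2. *Let $G_t(x)=G(x;\varepsilon_{t-\ell+1},\dots,\varepsilon_t)$ satisfy $E\int G_t=0$, $E\|G_t\|_1+E\|G_t\|_2^2\lesssim1$ and $E\int|x||G_t(x)|dx\lesssim\sqrt\ell$. Then, for $m\ge2$,*
$$E\Big\|\sum_{t=1}^mG_t(\cdot-S_{t-\ell})\Big\|_2^2\lesssim m(\ell+\sqrt\ell\log m).$$

PROOF. Apply Plancherel's identity and expand the square. Pairs $s,t$ with $|t-s|<\ell$ contribute $O(m\ell)$. Let $\chi$ be the characteristic function of $e_t$. For $t-s\ge\ell$, independence bounds the cross term at frequency $\xi$ by
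$$|E\hat G_t(\xi)|\,|\chi(\xi)|^{t-s-\ell}\,E|\hat G_s(\xi)|.$$
On $|\xi|>1$ we have $\sup|\chi|<1$, which gives a total of $O(m)$. On $|\xi|\le1$ we have $|E\hat G_t(\xi)|\lesssim|\xi|\sqrt\ell$ and $\sum_{j<m}|\chi(\xi)|^j\lesssim m\wedge\xi^{-2}$. This gives $O(m\sqrt\ell\log m)$. □

We use the Beveridge–Nelson decomposition. Let $\tilde u_t=\sum_{j\ge0}(\sum_{i>j}\psi_i)'\varepsilon_{t-j}$ and $M_t=X_t+\tilde u_t$, so that $\Delta M_t=e_t+d_t$. Let $N^M(x)$ count the crossings of $x$ by $M$, and put
$$D(x)=\#\{1\le t\le n:M_t\le x<M_t+1\},\qquad \nu_h(x)=\#\{t:X_t\in(x-h,x]\}.$$

LEMMA A.3. *For any deterministic $h=h_n\in(0,1]$,*
$$\|N-\mu D\|_1+\|N^M-E|e_0|\,D\|_1+\|\nu_h-hD\|_1=O_p(n^{19/20}).$$

PROOF. The $L^1$ distance between the indicators of two intervals is at most the total displacement of their endpoints. Up to an $L^1$ error $1+\sum|d_t|$, each of $N,N^M,\nu_h$ is a sum of indicators of the intervals between $M_t+v_t$ and $M_t+v_t'$. The respective pairs $(v_t,v'_t)$ are
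$$(-\tilde u_t,-\tilde u_t-u_t),\qquad(0,-e_t),\qquad(-\tilde u_t,-\tilde u_t+h).$$
We must compare this sum with $E|v_0-v_0'|\,D$.

Split time into blocks of length $m=\lceil n^{2/5}\rceil$. In a block starting after time $t_0$, replace $M_t$ by $M_{t_0}+S_t-S_{t_0}$. The total cost is $\lesssim m\sum|d_t|=O_p(n^{9/10})$. Next truncate $v_t,v_t'$ to their first $\ell=\lceil m^{1/4}\rceil$ lags, also in the constant $E|v_0-v_0'|$. Since $\sum_{i>j}|\psi_i|\lesssim1/j$, the expected cost per block is $\lesssim m\ell^{-1/2}\le m^{7/8}$.

What remains in a block is a translate of a sum as in Lemma A.2. Its squared $L^2$ norm has mean $O(m^{5/4})$. It is supported in an interval of expected length $O(\sqrt m)$, by Doob's inequality. By Cauchy–Schwarz its $L^1$ norm has mean $O(m^{7/8})$. Summing over blocks gives $O(nm^{-1/8})=O(n^{19/20})$. □

LEMMA A.4. *Let $\lambda_n=n^{1/2-1/50}$, $\gamma=\min\{\eta,(p-2)/100,1/100\}$ and $\beta=\gamma/8$. The set of $x\in[\min X,\max X]$ with $D(x)<\lambda_n$ has measure $O_p(n^{1/2-\beta})$.*

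PROOF. Put $s=\lfloor n^{1-\gamma}\rfloor$, $a_n=n^{1/2-3\gamma/4}$ and $b_n=n^{1/2-\gamma/4}$. Fix a large $K$ and let $d_t'=d_t1\{E(|d_t|\mid\mathcal F_{t-1})\le K/\sqrt n\}$. We work on an event, of probability arbitrarily close to one, on which:

- $\max_t|X_t|\le K\sqrt n$, and all $|\tilde u_t|$ and $|\Delta X_t|$ are at most $a_n/2$;
- $d_t=d_t'$ whenever $|X_{t-1}|\ge n^{1/4}$;
- the partial sums of $u_t+d_t'$ oscillate by at most $b_n/4$ over the last $s$ steps.

Discard the levels with $|x|<b_n$. Let $\tau_x$ be the first time that $X$ crosses $x$. Suppose $n-s<\tau_x\le n$. Then $X$ does not visit $(-n^{1/4},n^{1/4})$ during $[n-s,\tau_x)$, since it could not reach $x$ after its last such visit. Hence $|x-X_{n-s}|\le b_n$. Discard these levels too.

For fixed $x$, let $\tau=\tau_x\wedge(n-s)$ and define the martingale
$$Q_j=-\sum_{t=\tau+1}^{\tau+j}\operatorname{sgn}(M_{t-1}-x)\,e_t,\qquad \operatorname{sgn}0=-1.$$
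Let $E_x$ be the event that
$$\sum_{t=\tau+1}^{\tau+s}|d_t'|\le a_n,\qquad\max_{j\le s}|S_{\tau+j}-S_\tau|\le b_n/4,\qquad\max_{j\le s}Q_j>4a_n.$$
The first two conditions fail with probability $O(n^{-\gamma/4})$, by the Markov and Doob inequalities. For the third, stop $Q$ when it first exceeds $4a_n$. This gives
$$E\big[(4a_n-Q_s)1\{\max_jQ_j\le4a_n\}\big]\le4a_n+E\max_{j\le s}|e_j|\lesssim a_n.$$
Therefore, for $y>0$,
$$P(\max_jQ_j\le4a_n)\lesssim a_n/y+P(|Q_s-4a_n|\le y).$$
We now use the theorem of Heyde and Brown (1970). For martingale differences with constant conditional variance and bounded $p$th moments, $2<p\le4$, the distribution function of the standardized sum of $s$ terms is within $O(s^{-(p-2)/(2p+2)})$ of the normal one. Taking $y=n^{1/2-5\gamma/8}$ gives $P(E_x^c)\lesssim n^{-\beta}$ uniformly in $x$. By Fubini's theorem, the levels $|x|\le K\sqrt n$ where $E_x$ fails have measure $O_p(n^{1/2-\beta})$.

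For each remaining level, $|M_\tau-x|\le a_n$. By induction, $X$ stays within $b_n/4+3a_n$ of $x$ on $[\tau,\tau+s]$, so $d_t=d_t'$ there. Let $T(x)$ be the sum of $2|M_t-x|$ over the steps of $M$ that cross $x$. The summand for step $t$, taken as zero if there is no crossing, equals
$$|M_t-x|-|M_{t-1}-x|-\operatorname{sgn}(M_{t-1}-x)\Delta M_t.$$
Summing from $\tau+1$ gives the discrete Tanaka bound $T(x)\ge\max_jQ_j-2a_n>2a_n$.

The part of $T$ due to steps with $|\Delta M_t|>n^{1/100}$ has integral at most
$$4\sum_te_t^21\{|e_t|>n^{1/100}/2\}+4\sum_td_t^2=O_p(n^{1-\gamma}).$$
It therefore exceeds $a_n$ only on a set of measure $O_p(n^{1/2-\gamma/4})$. Off that set, $N^M(x)\ge a_nn^{-1/100}/2$, which is of larger order than $\lambda_n$. By Lemma A.3, such levels have $D(x)\ge\lambda_n$ except on a set of measure $O_p(n^{19/20}/\lambda_n)$. □

PROOF OF THEOREM 3.1. Let $h=n^{-\beta/2}$ and $\Xi=|N-\mu D|+|\nu_h/h-D|$, so that $\|\Xi\|_1=O_p(n^{19/20}/h)$. Call $x\in[\min X,\max X+h)$ *good* if $D(x)\ge\lambda_n$ and $\Xi(x)\le hD(x)$, and *bad* otherwise. By Lemma A.4 and Markov's inequality, the bad set has measure $O_p(n^{1/2-\beta})$.

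Averaging over offsets, we can choose a grid of mesh $h$ that has $O_p(n^{1/2-\beta}/h)$ bad points and on which $\sum\Xi=O_p(n^{19/20}/h^2)$. Attach to each grid point $x$ the cell $I=(x-h,x]$.

If $x$ is good, then $I$ contains $hD(x)\{1+O(h)\}$ observations. The function $N$ jumps only at observations, and by at most two. So $N=\mu D(x)\{1+O(h)\}$ throughout $I$, and
$$\mu Z(I)=h\{1+O(h)\}.$$
Bad cells and partial cells each contribute $O(\log^2n)$, by Lemma A.1. Since the range of $X$ is $O_p(\sqrt n)$, the uniform error is $O_p(n^{1/2-\beta/2}\log^2n)$.

A step that meets only good cells has $|\mu\Delta Z_t-\Delta X_t|\lesssim h(1+|\Delta X_t|)$. The number of steps meeting the cell of a bad point $x$ is at most
$$N(x)+2\nu_h(x)\lesssim D(x)+\Xi(x)\lesssim\lambda_n+\Xi(x)/h.$$
Thus $O_p(n^{49/50})$ steps meet a bad cell. For these, Lemma A.1 gives $|\Delta Z_t|\lesssim(1+|\Delta X_t|)\log^2n$. By Hölder's inequality, the sum of $(1+|\Delta X_t|)^2$ over them is $O_p(n^{1-(1-2/p)/50}+n^{1-\eta})$. Both assertions follow with $\kappa=\beta/3$. □

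PROOF OF COROLLARY 3.1. By Cauchy–Schwarz, $\max_j|\hat\gamma_j(\mu Z)-\hat\gamma_j(X)|=O_p(n^{-\kappa/2})$. Apply Theorem 3.1 and the continuous mapping theorem. □

PROOF OF PROPOSITION 4.1. Fix the ranks. Let $g_1,\dots,g_n>0$ be the spacings of $X$, and let $\mathcal K_t$ be the set of spacings crossed by step $t$. Then $|\varepsilon_t|=\sum_{k\in\mathcal K_t}g_k$, with signs fixed by the ranks, and the map from spacings to steps is linear and injective. So $(\log g_k)$ has conditional density proportional to $e^{-\Phi}$ on $\mathbb R^n$, where
$$\Phi=\sum_t\tilde V(\varepsilon_t)+V'(0)(X_n-X_0)-\sum_k\log g_k,\qquad\tilde V(e)=V(e)-V'(0)e.$$
On the stated event the middle term is a nonnegative combination of the $g_k$. It is therefore convex in $(\log g_k)$.

Note that $\tilde V'(e)$ has the sign of $e$. The second derivative of $\tilde V(\varepsilon_t)$ in a direction $v$ is
$$V''(\varepsilon_t)\Big(\sum_{k\in\mathcal K_t}g_kv_k\Big)^2+|\tilde V'(\varepsilon_t)|\sum_{k\in\mathcal K_t}g_kv_k^2\ \ge\ w(\varepsilon_t)\sum_{k\in\mathcal K_t}g_kv_k^2,$$
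by Cauchy–Schwarz. Hence $\nabla^2\Phi\succeq\operatorname{diag}(g_kB_k)\succ0$, where $A_k,B_k$ denote the values of $A,B$ on spacing $k$.

The inequality of Brascamp and Lieb (1976) states that $\operatorname{Var}F\le E[\nabla F'(\nabla^2\Phi)^{-1}\nabla F]$ under such a density. For $F=\sum_t\phi(\varepsilon_t)$ the gradient has entries $g_kA_k$. The bound is thus $E\sum_kg_kA_k^2/B_k$, as claimed. □

Call a sequence *ordinal* if, under $P_0$, it differs by $o_p(1)$ from a function of the ranks. Continuous functions of tight ordinal sequences are ordinal. So are sequences that can be approximated arbitrarily well in probability by ordinal ones. By Theorem 3.1 the path $S_{\lfloor n\cdot\rfloor}/\sqrt n$ is ordinal. Let
$$\mathcal D=\{\phi-E\phi(\varepsilon):\ \phi\in C_c^\infty(\mathbb R\setminus\{0\}),\ \langle\phi,\zeta\rangle=0\}.$$
This class is dense in the orthogonal complement of $\{1,\zeta\}$.

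LEMMA A.5. *For $\phi\in\mathcal D$ and $r\in[0,1]$, the sum $n^{-1/2}\sum_{t\le nr}\phi(\varepsilon_t)$ is ordinal.*

PROOF. Since $|\phi'|\lesssim w$, we have $A^2/B\lesssim|A|$. Integration by parts gives $E\,\varepsilon\phi'(\varepsilon)=\langle\phi,\zeta\rangle=0$. So Lemma A.2 applies to $A$ with $\ell=1$, and Cauchy–Schwarz gives $E\|A\|_1\lesssim n^{3/4}\log^{1/2}n=o(n)$.

Fix $m$, put $t_i=\lfloor ni/m\rfloor$, and let $F_{ij}=n^{-1/2}\sum_{t_i<t\le t_j}\phi(\varepsilon_t)$. Apply Proposition 4.1 to the ranks within $[t_i,t_j]$. It shows that
$$F_{ij}\,1\{V'(0)(X_{t_j}-X_{t_i})\ge0\}$$
is ordinal. If $V'(0)=0$, let $m\to\infty$ to finish. Otherwise assume $V'(0)>0$; the other case is symmetric.

Join $i<j$ by an edge if $X_{t_i}<X_{t_j}$. Call $i$ a *cut* if $\min_{k\le i}X_{t_k}>\max_{k>i}X_{t_k}$. If $i$ is not a cut, there is an edge $(a,b)$ with $a\le i<b$. Every index strictly between $a$ and $b$ is joined to one of them. So $F_{i,i+1}$ is a signed sum over at most three edges, which the ranks identify. Hence $F_{i,i+1}1\{i\text{ is not a cut}\}$ is ordinal.

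A cut at $i$ requires that $X_{t_i}$ be the smallest grid value up to $i$, and that $X_{t_{i+1}}$ be the largest from $i+1$ on. These events are independent. By Sparre Andersen's theorem, a Gaussian walk stays positive for $i$ steps with probability $\binom{2i}{i}4^{-i}$. So the limiting probability of a cut at $i$ is $\lesssim\{(i+1)(m-i)\}^{-1/2}$, and the expected number of cuts is bounded in $m$.

Omit the cut intervals and the interval containing $r$. The error is at most the number of omitted intervals times the modulus of continuity, at scale $1/m$, of the partial sum process. By Donsker's theorem it vanishes in probability as $n\to\infty$ and then $m\to\infty$. □

PROOF OF THEOREM 4.1. We suppress $\theta$. Assumption 4.2(2) implies that $y\mapsto s(y,\cdot)$ is continuous, that $s(y,\cdot)$ has mean zero, and that the convergence is locally uniform.

*Step 1: removal of the scale component.* Let $b(y)=\langle s(y,\cdot),\zeta\rangle/\|\zeta\|^2$, and let $b_n$ be $b$ clipped at $\pm\sqrt n/2$. The map
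$$T_n(x)=x+\int_0^{x/\sqrt n}b_n(y)\,dy$$
has derivative in $[1/2,3/2]$. The chain $\tilde X=T_n^{-1}(X)$ has the same ranks as $X$ and satisfies Assumption 4.2(1) with the same limit $\pi$. We show that its score is $s^*$.

Let $y_n\to y$ and $k_n(e)=\int_0^eb_n(y_n+v/\sqrt n)\,dv$. For $\lambda\in[0,1]$ define unitary operators on $L^2(\mathbb R)$ by
$$(\mathcal U_\lambda g)(e)=g\big(e+\lambda k_n(e)/\sqrt n\big)\{1+\lambda k_n'(e)/\sqrt n\}^{1/2}.$$
They converge strongly to the identity, as one checks on continuous functions of compact support. The root density of a step of $\tilde X$ from $\sqrt n\,y_n$ is $\mathcal U_1$ applied to that of $X$ from $T_n(\sqrt n\,y_n)=\sqrt n\{y+o(1)\}$.

Put $q=f^{1/2}$. On $|e|>\sqrt n$, both $q$ and $\mathcal U_1q$ have norm $o(n^{-1/2})$, because $f$ has finite variance. On $|e|\le\sqrt n$, the function $k_n'$ is uniformly bounded and converges pointwise to $b(y)$. There
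$$\sqrt n(\mathcal U_1q-q)=\int_0^1\Big\{\frac{k_n\,\mathcal U_\lambda(eq')}{e+\lambda k_n/\sqrt n}+\frac{k_n'\,\mathcal U_\lambda q}{2(1+\lambda k_n'/\sqrt n)}\Big\}d\lambda.$$
This converges in $L^2$ to $b(y)(eq'+q/2)=-\frac12b(y)\zeta q$. Hence $\tilde X$ satisfies Assumption 4.2(2) with score $s^*$.

*Step 2: a fixed starting point.* Let $L_n(z)$ be the likelihood ratio, with respect to $P_0$, of the increments of $\tilde X$ given $\tilde X_0=\sqrt n\,z$. Let $L_n^K(z)$ be the same ratio for the chain modified to use $f$ whenever $|x|>K\sqrt n$. Its score is $s^K=s^*1\{|y|\le K\}$.

Let $z_n\to z$ and $y_t=z_n+S_{t-1}/\sqrt n$. Write $L_n^K(z_n)=\prod_t(1+r_t)^2$, where $(1+r_t)^2$ is the one-step density ratio. Then $r_t-s^K(y_t,\varepsilon_t)/(2\sqrt n)$ has conditional mean square $o(1/n)$, uniformly. Also $2E(r_t\mid\mathcal F_{t-1})=-E(r_t^2\mid\mathcal F_{t-1})$, because densities integrate to one.

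The family $\{s^K(y,\cdot)\}$ is relatively compact in $L^2(f)$, hence uniformly square integrable. It follows that $\max_t|r_t|=o_p(1)$ and $\sum_tr_t^2=(4n)^{-1}\sum_t\|s^K(y_t,\cdot)\|^2+o_p(1)$. Expanding the logarithm gives

$$
\log L_n^K(z_n)=\frac1{\sqrt n}\sum_ts^K(y_t,\varepsilon_t)-\frac1{2n}\sum_t\|s^K(y_t,\cdot)\|^2+o_p(1).\tag{A.1}
$$

Approximate $s^K$ by a finite sum $\sum_ig_i(y)\phi_i(e)$, with $g_i$ bounded and continuous and $\phi_i\in\mathcal D$. The $L^2(f)$ error can be kept bounded, and made uniformly small outside small neighborhoods of $y=\pm K$. Replace $z_n$ by $z$, and freeze $y_t$ at the start of each of $m$ equal time blocks. Brownian motion spends no time at $\pm K$. So, by the martingale isometry, the resulting change in (A.1) can be made arbitrarily small in mean square for large $n$. The same holds for the corresponding white noise expression.

The approximant is a continuous function of finitely many normalized partial sums. These are ordinal, by Theorem 3.1 and Lemma A.5, and they converge jointly to their white noise counterparts. Therefore:

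- $L_n^K(z_n)$ is ordinal;
- $L_n^K(z_n)-L_n^K(z)=o_p(1)$;
- $L_n^K(z_n)\Rightarrow\mathcal E^K(z)$, the exponential formed with $s^K$, jointly with the path and over finitely many $z$ and $\theta$.

The limit has mean one because $\|s^K\|$ is bounded. Hence $L_n^K(z_n)$ is uniformly integrable.

*Step 3: mixing over the starting point.* Let $\pi_n$ be the law of $\tilde X_0/\sqrt n$. The likelihood ratio of the increments of $\tilde X$ is $L_n=\int L_n(z)\pi_n(dz)$. The ranks are functions of the increments, so $\Lambda_n=E_0(L_n\mid R)$.

For a path $x$, put $\chi_K(x)=1\wedge(K-\sup|x|)^+$. Multiplying by $\chi_K(z+S_{\lfloor n\cdot\rfloor}/\sqrt n)$ makes $L_n(z)$ and $L_n^K(z)$ equal. The product vanishes for $|z|\ge K$. By Step 2 it is asymptotically equicontinuous in $z$ as an element of $L^1(P_0)$. Its $\pi_n$-integral can thus be approximated in $L^1$ by fixed finite mixtures. So this integral is ordinal and uniformly integrable, and it converges in law to $\int\mathcal E(z)\chi_K(z+W)\pi(dz)$.

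The integral is at most $L_n$. The difference has mean $E_\theta\{1-\chi_K(\tilde X_{\lfloor n\cdot\rfloor}/\sqrt n)\}$, which vanishes as $n\to\infty$ and then $K\to\infty$. By monotone convergence, $L_n\Rightarrow\Lambda$ and $E\Lambda=1$. Moreover $L_n$ is ordinal and uniformly integrable, so it is within $o(1)$ in $L^1$ of a function of the ranks. Consequently

$$
E_0|L_n-\Lambda_n|\to0.\tag{A.2}
$$

The convergence follows, and $\Lambda>0$ because $\mathcal E(z)>0$. □

PROOF OF THEOREM 4.2. Let $\upsilon$ be uniform on $[-n,n]$ and independent of everything else. Let $\bar P_0$ be the law of the random walk started at $\upsilon$. Define $\delta_n^R$ by drawing a path from $\bar P_0$ conditionally on the observed ranks, and applying $\delta_n$ to it. Its risk at $\theta$ is
$$\bar E_0[\Lambda_{n,\theta}\operatorname{loss}(\theta,\delta_n)]=\bar E_0[L_{n,\theta}\operatorname{loss}(\theta,\delta_n)]+o(1),$$
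by (A.2).

Now take $H=T_n^{-1}+\upsilon$. Since $\tilde X_0=O_p(\sqrt n)$, the law of $Y=\tilde X+\upsilon$ is within $o(1)$ in total variation of $L_{n,\theta}\,d\bar P_0$. The risk of $\delta_n^R$ is thus, up to $o(1)$, an average over $\upsilon$ of the risks of $\delta_n$ at these $H$. □

PROOF OF PROPOSITION 2.1. In Example 2.1, $d_t=-cX_{t-1}/n$, and $\max|X_t|=O_p(\sqrt n)$ by Gronwall's inequality. This verifies Assumption M.

For the next two examples, let $E_t$ be i.i.d. standard exponential and $\varepsilon_t=l^{-1}(E_t)$, which is standard logistic. Differentiation shows that

$$
|l^{-1}(a)-l^{-1}(b)|\le|a-b|+|\log(a/b)|.\tag{A.3}
$$

*Clayton.* Inverting $\partial C/\partial u$, as in Chen, Wu and Yi (2009), gives

$$
U_t^{-\alpha}-1=\{e^{\alpha E_t/(1+\alpha)}-1\}\,U_{t-1}^{-\alpha}.\tag{A.4}
$$

That is, $\Delta X_t=l^{-1}\{\alpha E_t/(1+\alpha)\}-\log(1+e^{X_{t-1}})$. The conditional density is bounded, and (A.3) gives
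$$|d_t|\le(1+E_t)/\alpha+\log(1+e^{X_{t-1}}).$$
The last term equals $-\log(1-U_{t-1}^\alpha)$ and has mean $\sum_k\{k(k\alpha+1)\}^{-1}\lesssim1/\alpha$. Also $P(X_t>x)\le e^{-x}/\alpha$, so $\max_tX_t\le\log n$ with probability tending to one. Assumption M(3) follows.

*Gumbel.* Put $z=-\log U_{t-1}$. Differentiating $C$ gives $P(\Delta X_t\le e\mid\mathcal F_{t-1})=\exp\{-\Gamma(l(e))\}$, where
$$\Gamma(a)=z(e^{a/\alpha}-1)+(1-1/\alpha)a.$$
The conditional density is $(1-e^{-a})\Gamma'(a)e^{-\Gamma(a)}$ at $a=l(e)$. This is at most $\{1+2\Gamma(a)\}e^{-\Gamma(a)}$, hence bounded.

We can write $\Delta X_t=l^{-1}(a)$ with $a=\Gamma^{-1}(E_t)\le2E_t$. If $a\le\alpha$, then $|E_t/a-1|\lesssim(1+z)/\alpha$. If $a>\alpha$, then $|d_t|\lesssim E_t\lesssim E_t^2/\alpha$. By (A.3), in both cases
$$|d_t|\lesssim(1+z)(1+E_t)^2/\alpha.$$

*Student's $t$.* Put $a=\delta X_{t-1}$. The conditional law of the bivariate $t$ distribution gives

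$$
\sinh(\delta X_t)=\rho\sinh a+\delta\varepsilon_t\cosh a,\tag{A.5}
$$

where $\varepsilon_t$ has the stated density $f$. The conditional density of $X_t$ is at most $f(\varepsilon_t)(2+\delta|\varepsilon_t|)$, hence bounded. We have
$$|\operatorname{arsinh}(\sinh a+v\cosh a)-a-v|\lesssim(1+|a|)v^2.$$
For $|v|\le1/2$ this follows from Taylor's formula, since the second derivative is at most 4. For $|v|>1/2$ it follows from the logarithmic growth of $\operatorname{arsinh}$. Taking $v=\delta\varepsilon_t-(1-\rho)\tanh a$ gives
$$|d_t|\lesssim\delta(1+|a|)(1+\varepsilon_t^2).$$

In the last two examples, stationarity gives $E\sum|d_t|\lesssim\sqrt n$, and hence $\max|X_t|=O_p(\sqrt n)$. The maxima over $t$ of $z$ and of $|\delta X_{t-1}|$ are then $O_p(1)$. Together with $\max E_t=O_p(\log n)$ and $\max\varepsilon_t^2=O_p(n^{2/p})$, for some $p>2$, this gives M(3). □

PROOF OF PROPOSITION 5.1. Assumption 4.1 and the laws $\pi_c$ follow by direct calculation. Tightness was shown above, and the Gaussian score is that of Section 5.1.

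By dominated convergence, Assumption 4.2(2) holds if, for some small $\epsilon>0$:

- $\sqrt n\log(p_n/f)\to s$ pointwise;
- $|\log(p_n/f)|\lesssim(1+|e|)/\sqrt n$ on $|e|\le\epsilon\sqrt n$;
- $p_n$ and $f$ have mass $o(1/n)$ outside that interval.

For the Gumbel copula, with $a=l(e)$ and $z\to\exp(-cy)$,
$$p_n/f=\{1+(ze^{a/\alpha}-1)/\alpha\}\exp\{a/\alpha-z(e^{a/\alpha}-1)\}.$$
This gives the first two conditions with $s=c(z-1)(1-a)$. The tails are exponentially small.

For Student's $t$, (A.5) gives $p_n(e)=f(\varphi(e))\varphi'(e)$, where, with $a\to cy$,
$$\varphi(e)=\frac{\sinh\delta e+(\cosh\delta e-\rho)\tanh a}{\delta}=e+\frac\delta2(1+e^2)\tanh a+O\{\delta^2(1+|e|)^3\}$$
and $\varphi'(e)=1+\delta e\tanh a+O(\delta^2e^2)$ on $|e|\le\epsilon\sqrt n$. Since $V'(e)=(\nu+2)e/(1+e^2)$, the first two conditions hold with $s=c\tanh(cy)\{e-(\nu+2)e/2\}$. The third follows because $\varphi$ is increasing and $f$ has finite variance. □

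PROOF OF PROPOSITION 5.2. Along the submodel, $\Theta_t=G(Y_t)^{-\alpha}$ is a fixed one-to-one function of $Y_t$, and it equals $U_t^{-a}$. By (A.4), the data are equivalent to $\log\Theta_0$ and the $n$ variables $\log\{1+(\Theta_t-1)/\Theta_{t-1}\}$. These are independent exponentials with means $a$ and $a/(1+a)$, respectively. This gives the information.

Exponential laws with means $m,m'$ have Hellinger affinity $2\sqrt{mm'}/(m+m')$. The affinity between $a=\alpha_n$ and $a=2\alpha_n$ is therefore $(2\sqrt2/3)\{1-O(\alpha_n^{-2})\}^n$, which stays away from zero. □
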